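\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\title[KMS spectra of solvable and free groups]{KMS spectra for actions of solvable groups and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets of inverse temperatures that occur for diagonal flows on crossed products by a finitely generated solvable group of exponential growth. They are the closed sets of real numbers containing zero, and all of them occur for a single free minimal action on the Cantor set. For a non-abelian free group of finite rank, and more generally for a finitely generated residually finite large group, every closed set occurs. For a group with property (T) some closed sets are always missing.
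\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bratteli, Elliott and Herman from 1980, \cite{BEH}, every closed set of real numbers is the set of inverse temperatures at which some flow on a simple unital $C^*$-algebra has a KMS state. The algebras in that theorem are made for the purpose, and one may ask how much of this freedom survives when algebra and flow must come from a given kind of dynamics. Thomsen showed in \cite{Th} that the gauge actions of infinite strongly connected graphs have a very rich KMS structure. For crossed products by $\Z$, on the other hand, only a few sets of temperatures are possible, \cite{CT}. This paper is about crossed products by other groups.

Let a countable group $\Gamma$ act on a compact metrizable space $X$. A continuous cocycle $\Omega : \Gamma \times X \to \R$ defines a flow on $C(X) \rtimes_r \Gamma$ which fixes $C(X)$ pointwise. The \emph{KMS spectrum} $K(\Omega)$ is the set of $\beta \in \R$ for which this flow has a $\beta$-KMS state. It is closed, and it contains $0$ when $\Gamma$ is amenable. The actions of main interest are free and minimal, so that the crossed product is simple, \cite{AS}.

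Christensen and Vaes discovered in \cite{CV} that the possible spectra depend on the geometry of $\Gamma$. When $\Gamma$ has subexponential growth the spectrum is one of the four sets
\begin{equation}\label{four}
\{0\}, \qquad [0,\infty[, \qquad ]-\infty,0], \qquad \R .
\end{equation}
At the other extreme they realized every closed set containing $0$ with certain wreath products, and every closed set with certain non-amenable groups, among them the free group on infinitely many generators. Their work leaves the problem of finding the spectra of a given group of exponential growth. We know of no earlier solution for a polycyclic group, a Baumslag--Solitar group or a free group of finite rank. Our first theorem solves the problem for all solvable groups of exponential growth.

\begin{thm}\label{intro1}
Let $\Gamma$ be a finitely generated virtually solvable group which is not virtually nilpotent. There is a free minimal action of $\Gamma$ on the Cantor set such that the following are equivalent for a set $K \subseteq \R$:
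\begin{enumerate}
\item[$\bullet$] $K$ is closed and contains $0$.
\item[$\bullet$] $K$ is the KMS spectrum of a cocycle for this action.
\item[$\bullet$] $K$ is the KMS spectrum of a cocycle for some action of $\Gamma$.
\end{enumerate}
\end{thm}

Together with \cite{CV} this gives a dichotomy. A finitely generated virtually solvable group has either no spectra other than those in (\ref{four}), or all that amenability permits.

Recall that a group is \emph{large} when a subgroup of finite index maps onto a non-abelian free group. The next theorem applies in particular to the free groups $\mathbb F_n$, $2 \leq n < \infty$, and to the fundamental groups of closed hyperbolic surfaces.

\begin{thm}\label{intro2}
Let $\Gamma$ be finitely generated, residually finite and large. There are two free minimal actions of $\Gamma$ on the Cantor set such that
\begin{enumerate}
\item[$\bullet$] every closed set containing $0$ is the KMS spectrum of a cocycle for the first action, and
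\item[$\bullet$] every closed set not containing $0$ is the KMS spectrum of a cocycle for the second.
\end{enumerate}
\end{thm}

Two actions are needed, since $0 \in K(\Omega)$ if and only if there is an invariant probability measure. One might now guess that all closed sets occur for all non-amenable groups, but this is false.

\begin{thm}\label{intro3}
Let $\Gamma$ have property (T). For every action and every cocycle $\Omega$ there is an $\epsilon > 0$ such that $K(\Omega) \, \cap \, ]-\epsilon,\epsilon[$ is either empty or an interval containing $0$, possibly $\{0\}$. In particular, $\{0\} \cup \{1, \frac12, \frac13, \dots\}$ is not a KMS spectrum of $\Gamma$.
\end{thm}

We do not settle the problem for all groups. It remains open whether every finitely generated group of exponential growth has a minimal action with a spectrum outside the list (\ref{four}).

The idea behind the first two theorems comes from \cite{Th}. There each road to infinity in a graph, called an exit, is given its own multiplicities. Two competing series, one in $e^{\beta}$ and one in $e^{-\beta}$, decide at which temperatures the exit carries a KMS weight. The exits are designed one at a time and then joined to an irreducible graph without being disturbed.

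Nothing can be attached to a Cayley graph, so we must find the exits inside the group. A solvable group of exponential growth has a direction in which it branches when seen from one local field and merges when seen from another. Weights can be prescribed freely along this direction, and two partition functions compete. For wreath products a comparison of this kind is present in \cite{CV}. We give each wanted temperature its own long stretches, on which the two partition functions balance at that temperature and at no other non-zero one.

Minimality forces stretches of all kinds to occur inside each other, and this could create unwanted temperatures. We prevent it by making each balance a tangency, so that all stretches err to the same side. The stretches are joined by means of a theorem of Downarowicz, \cite{D}.

\section{KMS states, conformal measures and weighted graphs}

\subsection{The flow of a cocycle}

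In this section $\Gamma$ is an infinite group with a finite symmetric generating set $S$ containing the identity $e$. A \emph{cocycle} for an action on a compact metrizable space $X$ is a continuous function $\Omega : \Gamma \times X \to \R$ with $\Omega(gg',x) = \Omega(g,g'x) + \Omega(g',x)$. Its flow is given by
$$
\sigma_t(u_g h) = u_g \, e^{-it\Omega(g,\cdot)} h, \qquad g \in \Gamma, \ h \in C(X).
$$
Fix $\beta \in \R$. The formula
$$
\int h \ d(L_g m) = \int h(gx) e^{\beta \Omega(g,x)} \, dm(x)
$$
defines an action $g \mapsto L_g$ of $\Gamma$ on the finite Borel measures by positive weak*-continuous linear maps. A measure fixed by this action is \emph{$\beta$-conformal}.

A $\beta$-KMS state restricts on $C(X)$ to a $\beta$-conformal probability measure. Conversely, such a measure composed with the conditional expectation onto $C(X)$ is a $\beta$-KMS state; see \cite{Re}, \cite{N}. Hence
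$$
K(\Omega) = \left\{ \beta \in \R : \ \text{there is a non-zero $\beta$-conformal measure} \right\}.
$$
This set is closed by weak* compactness, it contains $0$ when $\Gamma$ is amenable, and $K(s\Omega) = s^{-1}K(\Omega)$ for $s > 0$.

\subsection{From weighted graphs to minimal actions}

Let $\Gamma$ act transitively on a set $W$. We consider $W$ as a graph in which $w$ is joined to $sw$ for $s \in S$. A function $f : W \to \R$ is \emph{Lipschitz} when $\sup_{s,w}|f(sw) - f(w)|$ is finite. For $\varphi : W \to [0,\infty[$ set $\varphi^+(w) = \max_{s \in S} \varphi(sw)$. The following two conditions are weighted forms of familiar criteria for non-amenability and amenability.

\begin{defn}
A Lipschitz function $f$ is \emph{expanding} when there are $c < 1$ and a stochastic matrix $q$ over $W$, with jumps of bounded length, such that
\begin{equation}\label{exp}
\sum_{w \in W} e^{f(w)} q(w,w') \leq c \, e^{f(w')}, \qquad w' \in W .
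\end{equation}
It is \emph{balanced} when for every $\delta > 0$ there is an $R$ such that every ball of radius $R$ contains the support of a non-zero function $\varphi \geq 0$ with
\begin{equation}\label{bal}
\sum_{w \in W} \varphi^+(w) e^{f(w)} \leq e^{\delta} \sum_{w \in W} \varphi(w) e^{f(w)} .
\end{equation}
\end{defn}

To verify (\ref{bal}) we will find $\varphi_0, \dots, \varphi_n$ with $\varphi_0 \neq 0$ and
\begin{equation}\label{chain}
\varphi_j^+ \leq \varphi_{j+1} \quad (j < n), \qquad \sum \varphi_n e^f \leq e^{\delta n} \sum \varphi_0 e^f .
\end{equation}
Then one of the $\varphi_j$ satisfies (\ref{bal}).

\begin{prop}\label{model}
Let $\mathcal F$ be a set of Lipschitz functions on $W$ which is separable for the Lipschitz seminorm. There is a minimal action of $\Gamma$ on a totally disconnected compact metrizable space, with a cocycle $\Omega_f$ for each $f \in \mathcal F$, such that
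\begin{enumerate}
\item[1)] $\beta \notin K(\Omega_f)$ when $\beta f$ is expanding, and
\item[2)] $\beta \in K(\Omega_f)$ when $\beta f$ is balanced.
\end{enumerate}
\end{prop}

\begin{proof}
A matrix $q$ which shows that a function is expanding does the same for all functions close to it in the Lipschitz seminorm. By the Lindel\"of property, countably many matrices suffice for all expanding functions in $\R\mathcal F$. For such a matrix $q$, with jumps of length at most $R$, choose for each pair with $q(w,w') > 0$ an element $g \in S^R$ with $gw = w'$. Set $k_g(w) = q(w,gw)$ when $g$ was chosen for $(w,gw)$, and $k_g(w) = 0$ otherwise.

Set $\Omega_f(g,w) = f(gw) - f(w)$. There is a $\Gamma$-invariant unital $C^*$-subalgebra of $\ell^{\infty}(W)$, generated by countably many projections, which contains all the functions $k_g$ and $\Omega_f(g,\cdot)$. Its spectrum $X$ is totally disconnected, compact and metrizable. The set $W$ maps equivariantly onto a dense subset of $X$, and each $\Omega_f$ extends to a cocycle. Let $X_0 \subseteq X$ be a minimal closed invariant set.

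1) By (\ref{exp}) and density, we have on $X$ that
$$
\sum_g k_g(x) = 1 \qquad \text{and} \qquad \sum_g k_g(g^{-1}x) e^{\beta \Omega_f(g^{-1},x)} \leq c < 1 .
$$
The two sums have the same integral with respect to any $\beta$-conformal measure, so such a measure must be zero.

2) Fix $x_0 \in X_0$ and a sequence $w_n \in W$ whose image converges to $x_0$. Given $\delta$, take $\varphi_n$ supported in $S^Rw_n$ and satisfying (\ref{bal}) for $\beta f$. Let $m_n$ be the image in $X$ of the probability measure proportional to $\varphi_n e^{\beta f}$. For $s \in S$ and $h \in C(X)$ with $0 \leq h \leq 1$,
$$
\int h \ d(L_s m_n) \leq \int h \, dm_n + e^{\delta} - 1 .
$$
A limit point of $(m_n)$ satisfies the same inequality and is supported on $S^Rx_0 \subseteq X_0$. Letting $\delta \to 0$ we obtain a probability measure $m$ on $X_0$ with $L_sm \leq m$ for all $s \in S$. Then $m = L_sL_{s^{-1}}m \leq L_sm \leq m$, so $m$ is $\beta$-conformal.
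\end{proof}

\subsection{A reduction}

An action of a quotient of $\Gamma$ is also an action of $\Gamma$, and pulling back a cocycle does not change its conformal measures. The next lemma takes care of finite index and of freeness.

\begin{lemma}\label{red}
Assume that $\Gamma$ is amenable or residually finite. Let a subgroup $\Gamma_0$ of finite index act minimally on a totally disconnected compact metrizable space $X_0$. There is a free minimal action of $\Gamma$ on the Cantor set such that the KMS spectrum of every cocycle for $\Gamma_0 \curvearrowright X_0$ is the KMS spectrum of a cocycle for this action.
\end{lemma}

\begin{proof}
Let $T \ni e$ be a set of representatives for $\Gamma/\Gamma_0$ and set $X = T \times X_0$. Let $\Omega_0$ be a cocycle for $\Gamma_0$. When $gr = r'g_0$ with $r,r' \in T$ and $g_0 \in \Gamma_0$, set
$$
g(r,x) = (r',g_0x), \qquad \Omega(g,(r,x)) = \Omega_0(g_0,x).
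$$
This is a minimal action with a cocycle. The product of counting measure with a conformal measure on $X_0$ is conformal. Conversely, a non-zero conformal measure on $X$ restricts to one on $\{e\} \times X_0$. Hence $K(\Omega) = K(\Omega_0)$.

Let $Z$ be a totally disconnected compact metrizable space with a free action of $\Gamma$. In the residually finite case we take the profinite completion of $\Gamma$; in general such a space exists by \cite{HM}. Let $X' \subseteq X \times Z$ be a minimal set. It projects onto $X$, and it is a Cantor set on which $\Gamma$ acts freely. Pull $\Omega$ back to $X'$. Conformal measures on $X'$ project to conformal measures on $X$. It remains to find a $\beta$-conformal probability measure on $X'$ when there is one, say $m$, on $X$.

If $\Gamma$ is amenable, consider the probability measures on $X'$ that project to $m$. They form a non-empty compact convex set which is invariant under the maps $L_g$, and a fixed point is $\beta$-conformal.

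If $Z$ is the profinite completion, the product of $m$ with Haar measure is $\beta$-conformal on $X \times Z$. Right translations of $Z$ preserve this measure and commute with $\Gamma$. For an open normal subgroup $U \subseteq Z$ the set $X'U$ is closed and invariant, and finitely many of its right translates cover $X \times Z$. It therefore has positive measure, and the normalized restriction to it is $\beta$-conformal. A limit of these restrictions, as $U$ decreases to $\{e\}$, is supported on $X'$.
\end{proof}

\section{Technical lemmas on sequences and convexity}

For a bounded sequence $c = (c_j)_{j \in \Z}$ define $P_c : \R \to \R$ by $P_c(0) = 0$ and
$$
P_c(v) - P_c(u) = \sum_{u \leq j < v} c_j, \qquad u \leq v .
$$
The first lemma provides, for each point of a compact space, arbitrarily long stretches of a prescribed kind. The stretches of each kind and length recur with bounded gaps.

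\begin{lemma}\label{seq}
Let $J$ be a non-empty compact metric space. To every $c \in C(J,\R)$ one can assign a bounded sequence, also denoted by $c$, so that all the sequences lie in a separable subspace of $\ell^{\infty}(\Z)$ and the following holds. For $c = (c^1,\dots,c^d) \in C(J,\R^d)$ and $P_c = (P_{c^1},\dots,P_{c^d})$:
\begin{enumerate}
\item[a)] The distance from $v^{-1}\left(P_c(u+v) - P_c(u)\right)$ to $\conv c(J)$ tends to $0$ as $v \to \infty$, uniformly in $u$.
\item[b)] Let $x \in J$ and $\delta > 0$. For every sufficiently large integer $n$ there is an $R$ such that each interval of length $R$ contains an integer $s$ with
$$
\left| P_c(u) - P_c(s) - (u-s)c(x)\right| \leq \delta n \qquad \text{when } |u - s| \leq n .
$$
\end{enumerate}
For one given function $\lambda : J \to \, ]0,1[$ the sequence can be chosen in $\{0,1\}^{\Z}$.
\end{lemma}

\begin{proof}
By \cite{D}, every metrizable Choquet simplex is affinely homeomorphic to the simplex $M(Y,T)$ of invariant probability measures of a minimal subshift $(Y,T)$. Apply this to the simplex of probability measures on $J$. Each $c \in C(J,\R)$ then defines a continuous affine function on $M(Y,T)$.

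Every continuous affine function on $M(Y,T)$ has the form $\nu \mapsto \int \phi \, d\nu$ with $\phi \in C(Y,\R)$. Indeed, the functions of this form are dense. Replacing $\phi$ by a long Birkhoff average does not change its integrals, and it brings the values of $\phi$ as close as we like to the set of these integrals. Hence successive approximations can be summed in $C(Y,\R)$.

Let $\phi_c$ represent $c$, fix $y \in Y$, and set $c_j = \phi_c(T^jy)$. Limits of empirical measures are invariant, which gives a). For b), the point $x$ corresponds to an ergodic measure. By the ergodic theorem the open set
$$
\Big\{ y' \in Y : \ \Big| \sum_{0 \leq j < l} \left(\phi_c(T^jy') - c(x)\right) \Big| < \frac{\delta n}{3} \ \text{ for all } l \leq 2n+2 \Big\}
$$
is non-empty when $n$ is large. By minimality the orbit of $y$ visits it with bounded gaps. If $T^{s'}y$ is such a visit, take $s = s' + n + 1$.

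Finally, we may arrange that $0 < \phi_{\lambda} < 1$ and then replace $\lambda_j$ by $\lfloor P_{\lambda}(j+1) \rfloor - \lfloor P_{\lambda}(j) \rfloor$. This changes $P_{\lambda}$ by less than $1$, which affects neither a) nor b).
\end{proof}

For an integer $b \geq 2$ set
\begin{equation}\label{A}
A_b(\beta) = \log\left(1 + \frac{e^{\beta} - 1}{b}\right), \qquad \overline A_b(\beta) = \frac{A_b(\beta)}{\beta},
\end{equation}
with $\overline A_b(0) = 1/b$.

\begin{lemma}\label{convex}
$\overline A_b$ is an increasing homeomorphism of $\R$ onto $]0,1[$. When $b_1 < b_2$ there is a strictly convex $C^1$-function $\Phi$ on $[0,1]$ with $\Phi' > 0$ such that $\overline A_{b_2} = \Phi \circ \overline A_{b_1}$.
\end{lemma}

\begin{proof}
We have $A_b''(\beta) = (b-1)e^{\beta}(b - 1 + e^{\beta})^{-2}$ and
$$
\beta^2 \, \overline A_b{}'(\beta) = \int_0^{\beta} u A_b''(u) \, du .
$$
Hence $\overline A_b{}' > 0$, and the limits of $\overline A_b$ at $-\infty$ and $+\infty$ are $0$ and $1$. The function
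$$
r(u) = \frac{A_{b_2}''(u)}{A_{b_1}''(u)} = \frac{b_2 - 1}{b_1 - 1}\left(\frac{b_1 - 1 + e^{u}}{b_2 - 1 + e^{u}}\right)^2
$$
is strictly increasing, with finite positive limits at $\pm\infty$. The quotient $\overline A_{b_2}{}'(\beta)/\overline A_{b_1}{}'(\beta)$ is the mean of $r$ over the interval between $0$ and $\beta$, with weight $|u|A_{b_1}''(u)$. So it too is strictly increasing with finite positive limits. This quotient is $\Phi'(\overline A_{b_1}(\beta))$.
\end{proof}

\section{Solvable groups}

\subsection{The setting}

Let $k$ be a field, and let $\Lambda$ be a finitely generated subgroup of the affine group $k \rtimes k^{\times}$ which is not virtually nilpotent. The product is $(m,z)(m',z') = (m + zm', zz')$, and we call $z$ the \emph{multiplier} of $(m,z)$. Fix a finite symmetric generating set $S \ni e$. The group acts on $W = \Lambda$ by $g \cdot \gamma = \gamma g^{-1}$, so the neighbours of $\gamma$ are the elements $\gamma s$. The goal of this section is the following.

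\begin{prop}\label{solv}
There is a family of Lipschitz functions $f_K$ on $\Lambda$, indexed by the closed sets $K \ni 0$ and separable for the Lipschitz seminorm, such that $\beta f_K$ is balanced when $\beta \in K$ and expanding when $\beta \notin K$.
\end{prop}

Let $Q$ be the group of multipliers and $N$ the group of translations in $\Lambda$. We identify $N$ with an additive subgroup of $k$. Since $\Lambda$ is not virtually abelian, $N \neq 0$ and $Q$ contains an element $a$ of infinite order. After conjugation by a translation we may assume that $t = (0,a) \in \Lambda$.

Lemma 2.1 in \cite{BG} says that if $I$ is an infinite subset of a finitely generated integral domain, then the domain embeds in a local field in such a way that $I$ is unbounded. Apply this to the ring generated by the coordinates of the elements of $S$, first with $I = \{a^n : n \geq 1\}$ and then with $I = \{a^{-n} : n \geq 1\}$. We get embeddings $\iota_1, \iota_2$ into local fields $k_1,k_2$ such that
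$$
|\iota_1 a| > 1 > |\iota_2 a| .
$$
On $\R$ and $\mathbb C$ we use the ordinary absolute value. Let $V_i$ be the closure of $\iota_i(N)$. It is a non-zero closed subgroup of $k_i$, invariant under multiplication by $\iota_i(Q)$. Set $V = V_1 \times V_2$ and $\iota = (\iota_1,\iota_2)$, and let $H$ be the closure of $\iota(N)$ in $V$. The group $Q$ acts by automorphisms on both $V$ and $H$.

\begin{lemma}\label{fields}
\begin{enumerate}
\item[1)] $\iota_i m \in V_i$ for all $(m,z) \in \Lambda$.
\item[2)] If $k_i$ is archimedean, then $V_i$ is a real subspace.
\item[3)] $H$ is cocompact in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The commutator of $t$ and $(m,z)$ is the translation by $(a-1)m$. In $k_i$ the inverse of $\iota_ia - 1$ is given by a geometric series in $\iota_ia$ or in $\iota_ia^{-1}$, so multiplication by it preserves $V_i$.

2) The identity component of $V_i$ is a subspace which is open in $V_i$ and invariant under $a$. Every element of $V_i$ is moved into it by some power of $a$.

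3) Let $B$ be the closed unit ball of $V_1$. By compactness there is a finite set $F \subseteq N$ with $(\iota_1a)B \subseteq \iota_1(F) + B$. By induction,
$$
(\iota_1a)^nB \subseteq \iota_1\left(F + aF + \dots + a^{n-1}F\right) + B .
$$
The sets $\iota_2(F + aF + \dots + a^{n-1}F)$ are bounded uniformly in $n$, because $|\iota_2a| < 1$. Hence $V_1 \times \{0\}$ lies within bounded distance of $H$. The same argument with $a^{-1}$ applies to $\{0\} \times V_2$.
\end{proof}

\subsection{Digits}

From now on $\asymp$ means that the quotient of the two sides is bounded above and below by positive constants. The constants may depend on $\beta$ and on the data fixed once and for all in the construction, but on nothing else.

\begin{lemma}\label{digits}
Let $i \in \{1,2\}$. For infinitely many integers $b \geq 3$ there are a number $\rho > 1$ and Borel sets $D_j \subseteq V_i$, $j \in \Z$, with the following properties. For every $\epsilon \in \{0,1\}^{\Z}$ the sum
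$$
\Delta(x,u) = \sum_{j \geq u} \epsilon_j 1_{D_j}(x), \qquad x \in V_i, \ u \in \R,
$$
is finite, and
\begin{enumerate}
\item[1)] $|\Delta(x,u) - \Delta(x',u')| \leq 2l + 2$ when $|u - u'| \leq l$ and $|x - x'| \leq \rho^{u+l}$;
\item[2)] for $u \leq v$, the mean of $e^{\beta \Delta(\cdot,u)}$ with respect to Haar measure over the ball in $V_i$ with centre $x$ and radius $\rho^v$ is
$$
\asymp \ \exp\big( \beta \Delta(x,v) + A_b(\beta)\left(P_{\epsilon}(v) - P_{\epsilon}(u)\right)\big) .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $k_i$ is non-archimedean. Let $\alpha$ be a power of $\iota_ia$ with $\rho = |\alpha| > 1$, and set
$$
B_j = \{x \in V_i : |x| \leq \rho^j\} = \alpha^jB_0 .
$$
These are compact open subgroups. The index $b = [B_{j+1} : B_j]$ is independent of $j$. It exceeds $1$ since $V_i \neq 0$, and it can be made arbitrarily large by the choice of $\alpha$. Call the cosets of $B_j$ the cells of level $j$. Inside each cell of level $j+1$ choose one cell of level $j$ different from $B_j$, and let $D_j$ be the union of the chosen cells. A given $x$ lies in $B_j$, and hence not in $D_j$, for all large $j$.

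If $k_i$ is archimedean, take any $b \geq 3$, set $\rho = b$, and choose a real linear functional $\ell$ of norm $1$ on $V_i$. Set
$$
D_j = \left\{x \in V_i : \ \lfloor b^{-j}\ell(x) \rfloor \equiv 1 \bmod b\right\}.
$$
The cells of level $j$ are now the intervals $[nb^j,(n+1)b^j[$, $n \in \Z$. For large $j$ the $j$'th digit of $\ell(x)$ is $0$ or $b-1$, so the sum is finite.

In both cases $|\Delta(x,v) - \Delta(x',v)| \leq 1$ when $|x - x'| \leq \rho^v$. In the first case the difference is $0$. In the second, adding $1$ to an integer turns some digits $b-1$ into $0$ and changes at most one further digit. Take $v = u + l$. Since $0 \leq \Delta(x,u) - \Delta(x,v) \leq l+1$ and $0 \leq \Delta(x',u') - \Delta(x',v) \leq 2l+1$, we obtain 1).

For 2) set $j_0 = \lfloor v \rfloor - 1$. By 1) we may assume that $u \leq j_0$. On a cell of level $j_0$ with its uniform measure, $\Delta(\cdot,j_0)$ is constant, and the events $D_j$, $u \leq j < j_0$, are independent with probability $1/b$. The mean over the cell is therefore exactly
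$$
\exp\big(\beta\Delta(\cdot,j_0) + A_b(\beta)(P_{\epsilon}(j_0) - P_{\epsilon}(u))\big).
$$
By 1) this is comparable to the expression in 2) for every cell that meets the ball, or its image under $\ell$. In the non-archimedean case the ball is a union of cells, and we are done. In the archimedean case $\ell$ maps the uniform measure on the ball to a measure on an interval of length $2\rho^v$. Its density is at most $\rho^{-v}$ everywhere and at least $\frac12\rho^{-v}$ on the middle half. The interval meets a bounded number of cells and the middle half contains one, so 2) follows.
\end{proof}

\subsection{The basic construction I: The weights}

Apply Lemma \ref{digits} to $V_1$ and $V_2$, with integers $b_1 < b_2$ and numbers $\rho_1,\rho_2$. Write $A_i = A_{b_i}$, and let $\Phi$ be as in Lemma \ref{convex}. Define homomorphisms $u_i : Q \to \R$ by $|\iota_iz| = \rho_i^{u_i(z)}$, and set
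$$
\alpha_1 = u_1(a) > 0, \qquad \alpha_2 = -u_2(a) > 0 .
$$
Choose $\kappa > 0$ so small that $\kappa\Phi' < 1$ and $\lambda_2 = \kappa\alpha_1/\alpha_2 < 1$. Let $K \ni 0$ be closed. On $J = [0,1]$ set
$$
\lambda(x) = \kappa\Phi'(x), \qquad \theta_K(x) = \kappa\left(x\Phi'(x) - \Phi(x)\right) + \dist\left(x, \overline A_1(K)\right),
$$
and define
$$
\psi_x(\beta) = \kappa A_2(\beta) - \lambda(x)A_1(\beta) + \theta_K(x)\beta .
$$
With $x' = \overline A_1(\beta)$ we have
$$
\psi_x(\beta) = \beta\Big[ \kappa\big(\Phi(x') - \Phi(x) - \Phi'(x)(x' - x)\big) + \dist\left(x,\overline A_1(K)\right)\Big].
$$
Since $\Phi$ is strictly convex and $K$ is closed, it follows that
\begin{equation}\label{sign}
\begin{split}
&\beta \in K \ \Rightarrow \ \psi_{x'}(\beta) = 0, \\
&\beta \notin K \ \Rightarrow \ \min_{x \in J} \ \beta^{-1}\psi_x(\beta) > 0 .
\end{split}
\end{equation}

Apply Lemma \ref{seq} to $J$, with the sequence of $\lambda$ chosen in $\{0,1\}^{\Z}$. Set $P_1 = P_{\lambda}$ and $\Theta_K = P_{\theta_K}$. Let $\Delta_1$ be the function of Lemma \ref{digits} on $V_1$ made from the sequence of $\lambda$. Let $\Delta_2$ be the function on $V_2$ made from $\epsilon_j = \lfloor (j+1)\lambda_2 \rfloor - \lfloor j\lambda_2 \rfloor$, and set $P_2 = P_{\epsilon}$. Then $|P_2(u) - \lambda_2u| \leq 2$ for all $u$.

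One more term is needed when $Q$ has rank greater than one. Let $\zeta = (\zeta_1,\dots,\zeta_d) : Q \to \Z^d$ be the map onto $Q/\langle a \rangle$ modulo torsion. Choose $y_1,\dots,y_d \in Q$ mapping to the standard basis. Choose $C_1 > 0$ such that
\begin{equation}\label{C1}
\left(1 + \|\theta_K\|_{\infty}\right)|u_1(y_r)| + |u_2(y_r)| \leq C_1
\end{equation}
for all $r$ and all $K$. Let $\Xi$ be the function $P_c$ given by Lemma \ref{seq} for the identity function $c$ on $[-C_1,C_1]$, and set $g(z) = \sum_r \Xi(\zeta_r(z))$. Note that $g(za) = g(z)$. We define
$$
f_K(m,z) = \Delta_1(\iota_1m,u_1(z)) + \Delta_2(\iota_2m,u_2(z)) + \Theta_K(u_1(z)) + g(z).
$$
Right multiplication by a generator $(m_0,z_0)$ changes $u_i(z)$ and $\zeta(z)$ by bounded amounts. It changes $\iota_im$ by an element of absolute value $\rho_i^{u_i(z)}|\iota_im_0|$. Hence $f_K$ is Lipschitz by 1) in Lemma \ref{digits}. Only the third term depends on $K$, so the family $\{f_K\}$ is separable by Lemma \ref{seq}.

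\subsection{Partition sums}

Fix $K$ and $\beta$, and write $f = f_K$. Summing the weight $e^{\beta f}$ over translations will leave only the following function on $Q$:
$$
E(z) = -A_1(\beta)P_1(u_1(z)) - A_2(\beta)P_2(u_2(z)) + \beta\left(\Theta_K(u_1(z)) + g(z)\right).
$$

\begin{lemma}\label{sums}
There is a constant $C$ with the following property. For every finite set $T \subseteq \Lambda$ there are a finitely supported symmetric probability measure $p$ on $N$ and a function $G : \Lambda \to \R$ such that
\begin{enumerate}
\item[1)] $|G(\gamma\nu) - G(\gamma)| \leq C$ when $\gamma \in \Lambda$ and $p(\nu) > 0$, and
\item[2)] for all $\gamma = (m,z) \in \Lambda$ and $\tau = (m',y) \in T$,
$$
\Big| \log \sum_{\nu \in N} p(\nu)e^{\beta f(\gamma\nu\tau)} - G(\gamma) - E(zy) \Big| \leq C .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Set $B(r) = \{x \in V : |x_1| \leq \rho_1^r, \ |x_2| \leq \rho_2^r\}$. By Lemma \ref{fields} there is a box $U = B(r_0)$ with $H + U = V$. Set $U' = U + U$, and let $\eta$ be a Haar measure on $H$, considered as a measure on $V$. For $y \in Q$ and $x \in V$ there is an $h \in H$ with
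$$
h + yU \ \subseteq \ x + yU' \ \subseteq \ h + y(U' + U).
$$
Multiplication by $y$ scales $\eta$ by a constant, and hence
\begin{equation}\label{haar}
\eta(x + yU') \asymp \eta(yU).
\end{equation}
Choose $r$ so large that for all $(m',y) \in T$ we have $\iota m' \in B(r)$, $u_i(y) \leq r - 1$ for $i = 1,2$, and
$$
B(r-1) + yU' \subseteq B(r), \qquad B(r) + yU' \subseteq B(r+1).
$$

Given $\gamma$ and $\tau$, define for $x \in V$
$$
F(x) = \exp\Big( \beta \sum_{i=1}^2 \Delta_i\big(\iota_i(m + zm') + (\iota_iz)x_i, \ u_i(zy)\big)\Big).
$$
For $\nu \in N$ we then have
$$
e^{\beta f(\gamma\nu\tau)} = F(\iota\nu) \, e^{\beta\left(\Theta_K(u_1(zy)) + g(zy)\right)} .
$$
By 1) in Lemma \ref{digits},
\begin{equation}\label{slow}
F(x) \asymp F(x') \qquad \text{when } x - x' \in yU' .
\end{equation}
Let $\operatorname{vol}$ and $dx$ denote Haar measure on $V$. Fubini's theorem and (\ref{slow}) give
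$$
\operatorname{vol}(yU') \int_{B(r)} F \, d\eta \ \asymp \ \int_V F(x) \, \eta\big(B(r) \cap (x + yU')\big) \, dx .
$$
By (\ref{haar}) the right side lies, up to constants, between $\eta(yU)\int_{B(r-1)}F \, dx$ and $\eta(yU)\int_{B(r+1)}F \, dx$. The same holds with $1$ in place of $F$, and the volumes of $B(r-1)$ and $B(r+1)$ are comparable. Thus the $\eta$-mean of $F$ over $B(r)$ lies, up to constants, between the Haar means of $F$ over $B(r-1)$ and $B(r+1)$.

Each of these Haar means is a product of two means over balls, of radii $\rho_i^{u_i(z) + r \pm 1}$. By Lemma \ref{digits} both are
$$
\asymp \ \exp\Big( G(\gamma) - \sum_{i=1}^2 A_i(\beta)P_i(u_i(zy))\Big),
$$
where
$$
G(\gamma) = \sum_{i=1}^2 \Big( \beta\Delta_i\big(\iota_im, u_i(z) + r\big) + A_i(\beta)P_i\big(u_i(z) + r\big)\Big).
$$

It remains to replace $\eta$ by a finitely supported measure. Let $U_0$ be the intersection of the sets $yU'$ for $(m',y) \in T$; it is a neighbourhood of $0$. Since $\iota(N)$ is dense in $H$, we can partition $B(r) \cap H$ into finitely many non-empty Borel sets, each contained in $\iota\nu + U_0$ for some $\nu \in N$. Move the normalized $\eta$-mass of each set to its $\nu$, and let $p$ be the average of the resulting measure and its reflection.

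Since $\eta$ is symmetric, (\ref{slow}) shows that $\sum_{\nu} p(\nu)F(\iota\nu)$ is comparable to the $\eta$-mean of $F$ over $B(r)$. This proves 2). Furthermore, $\iota\nu \in B(r+1)$ when $p(\nu) > 0$, so 1) follows from 1) in Lemma \ref{digits}. None of the constants depends on $T$.
\end{proof}

\begin{lemma}\label{outside}
If $\beta \notin K$, then $\beta f$ is expanding.
\end{lemma}

\begin{proof}
For $n \geq 1$ and $z \in Q$ we have
$$
E(za^n) - E(z) = n\alpha_1\left(\kappa A_2(\beta) - \lambda'A_1(\beta) + \theta'\beta\right) + O(1),
$$
where $n\alpha_1(\lambda',\theta')$ is the increment of $(P_1,\Theta_K)$ from $u_1(z)$ to $u_1(z) + n\alpha_1$. By a) in Lemma \ref{seq}, the pair $(\lambda',\theta')$ approaches the convex hull of $\{(\lambda(x),\theta_K(x)) : x \in J\}$ as $n \to \infty$, uniformly in $z$. By (\ref{sign}), therefore, $\beta^{-1}(E(za^n) - E(z)) \to \infty$ uniformly in $z$. So there is a power $\tau$ of $t$, positive or negative according to the sign of $\beta$, whose multiplier $y$ satisfies
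$$
E(zy) - E(z) \geq 3C + 1, \qquad z \in Q .
$$
Apply Lemma \ref{sums} with $T = \{e,\tau\}$, and define a stochastic matrix by
$$
q(\gamma,\gamma\nu\tau) = \frac{p(\nu)e^{\beta f(\gamma\nu\tau)}}{\sum_{\nu'} p(\nu')e^{\beta f(\gamma\nu'\tau)}} .
$$
Its jumps have bounded length. Every element of $\Lambda$ can be written as $\gamma_0\tau$. If $z$ is the multiplier of $\gamma_0$, the symmetry of $p$ and Lemma \ref{sums} give
\begin{align*}
\sum_{\gamma} e^{\beta f(\gamma) - \beta f(\gamma_0\tau)} q(\gamma,\gamma_0\tau)
&= \sum_{\nu} \frac{p(\nu)e^{\beta f(\gamma_0\nu)}}{\sum_{\nu'} p(\nu')e^{\beta f(\gamma_0\nu\nu'\tau)}} \\
&\leq \frac{e^{G(\gamma_0) + E(z) + C}}{e^{G(\gamma_0) + E(zy) - 2C}} \ \leq \ e^{-1} . \qedhere
\end{align*}
\end{proof}

Let $Z_n$ be the ball of radius $n$ around $1$ in $Q$, with respect to the multipliers of the elements of $S$.

\begin{lemma}\label{flat}
Let $\beta \in K$ and $\delta > 0$. For all large $n$ there is an $R_0$ such that every ball of radius $R_0$ in $Q$ contains an element $z$ with
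$$
|E(zy) - E(z)| \leq \delta n, \qquad y \in Z_n .
$$
\end{lemma}

\begin{proof}
When $\beta = 0$ we have $E = 0$, so assume that $\beta \neq 0$. Set $x = \overline A_1(\beta)$ and consider the homomorphism
$$
L = \big(\theta_K(x)\beta - \lambda(x)A_1(\beta)\big)u_1 - \lambda_2A_2(\beta)u_2 \ : \ Q \to \R .
$$
By (\ref{sign}) we have $L(a) = \alpha_1\psi_x(\beta) = 0$, and hence $L = \sum_r L(y_r)\zeta_r$. Since $|A_i(\beta)| \leq |\beta|$, it follows from (\ref{C1}) that the numbers $x_r = -L(y_r)/\beta$ lie in $[-C_1,C_1]$.

Choose an integer $C_2$ such that $|u_1(y)| + \alpha_1 \leq C_2n$ and $|\zeta_r(y)| \leq C_2n$ for all $y \in Z_n$ and $n \geq 1$. We use b) in Lemma \ref{seq} with $C_2n$ in place of $n$ and with a small $\delta'$. It is applied to $(P_1,\Theta_K)$ at the point $x$ and to $\Xi$ at each $x_r$. This gives $d+1$ sets of good integers $s$, each with bounded gaps.

Starting from any element of $Q$, multiply by bounded powers of the $y_r$ so that each $\zeta_r$ becomes good for $x_r$. Then multiply by a bounded power of $a$ so that $u_1$ comes within $\alpha_1$ of an integer which is good for $x$. The last step does not change $\zeta$. For the resulting $z$ and all $y \in Z_n$,
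$$
E(zy) - E(z) = L(y) + \beta\sum_r x_r\zeta_r(y) + O(\delta'n + 1) = O(\delta'n + 1),
$$
with a constant independent of $\delta'$ and $n$. Take $\delta'$ small and then $n$ large.
\end{proof}

\begin{lemma}\label{inside}
If $\beta \in K$, then $\beta f$ is balanced.
\end{lemma}

\begin{proof}
Let $\delta > 0$. The group $Q$ has polynomial growth, so we can fix $n$ such that Lemma \ref{flat} applies and $2e^{2C}|Z_n| \leq e^{\delta n}$. Every element of $\Lambda$ is within distance $R_0$ of some $\gamma$ whose multiplier $z$ is as in that lemma.

For $y \in Z_n$ choose $\tau(y) \in \Lambda$ with multiplier $y$, where $\tau(1) = e$. Let $p$ be given by Lemma \ref{sums} for $T = \tau(Z_n)$. Let $\Psi \subseteq N$ be a finite set containing $0$ and all elements $\tau(y)s\tau(y')^{-1}$, where $y \in Z_{n-1}$, $s \in S$ and $y'$ is the multiplier of $\tau(y)s$. Let $\Psi_l$ be the $l$-fold sum $\Psi + \dots + \Psi$, with $\Psi_0 = \{0\}$. For $l \geq 0$ and $0 \leq j \leq n$ define
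$$
\varphi_{l,j}\big(\gamma\nu\tau(y)\big) = \left(1_{\Psi_l} * p\right)(\nu), \qquad \nu \in N, \ y \in Z_j,
$$
and $\varphi_{l,j} = 0$ elsewhere. By the choice of $\Psi$ we have $\varphi_{l,j}^+ \leq \varphi_{l+1,j+1}$ when $j < n$. Set
$$
M(l,j) = \sum \varphi_{l,j}e^{\beta f} = \sum_{y \in Z_j} \ \sum_{\omega \in \Psi_l} \ \sum_{\nu \in N} p(\nu)e^{\beta f(\gamma\omega\nu\tau(y))} .
$$
By Lemma \ref{flat}, and by 2) in Lemma \ref{sums} applied to the elements $\gamma\omega$,
\begin{equation}\label{M1}
M(l,n) \leq e^{2C}|Z_n|e^{\delta n}M(l,0).
\end{equation}

For $\omega \in \Psi_l$ we have $|\iota_i\omega| = O(l)$. Hence 1) in Lemma \ref{digits} gives $|f(\gamma\omega\nu) - f(\gamma\nu)| = O(\log(l+2))$, uniformly in $\gamma$ and $\nu$. Since $N$ is abelian, $|\Psi_l|$ grows at most polynomially. It follows that $M(l,0)/M(0,0)$ is bounded by a polynomial in $l$ which does not depend on $\gamma$. Therefore $M(l,0)$ cannot keep doubling, and there is an $l$, bounded independently of $\gamma$, such that $M(l+n,0) \leq 2M(l,0)$. With (\ref{M1}) this gives
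$$
M(l+n,n) \leq e^{2\delta n}M(l,0).
$$
Thus the functions $\varphi_{l+j,j}$, $0 \leq j \leq n$, satisfy (\ref{chain}) for $\beta f$ with $2\delta$ in place of $\delta$. Their supports lie within a distance from $\gamma$ that does not depend on $\gamma$.
\end{proof}

Lemmas \ref{outside} and \ref{inside} complete the proof of Proposition \ref{solv}.

\subsection{Proof of Theorem \ref{intro1}}

A theorem of Groves, \cite{G}, see also \cite{B}, implies the following. A finitely generated virtually solvable group which is not virtually nilpotent has a subgroup $\Gamma_0$ of finite index, with a homomorphism into the affine group of a field whose image $\Lambda$ is not virtually nilpotent.

Propositions \ref{solv} and \ref{model} give a minimal action of $\Lambda$, and hence of $\Gamma_0$, for which every closed set containing $0$ is a KMS spectrum. Since $\Gamma$ is amenable, Lemma \ref{red} gives a free minimal action of $\Gamma$ on the Cantor set with the same property. Conversely, every KMS spectrum of an amenable group is closed and contains $0$. \qed

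\section{Large groups}

\subsection{The basic construction II: Unequal branching}

To exclude $\beta = 0$ we use a graph which branches faster in one direction than in the other. It is one of the graphs of Diestel and Leader, \cite{DL}. Let $W$ be the set of pairs $(w,j)$, where $j \in \Z$ and $w = (w_i)_{i \in \Z}$ is a finitely supported sequence with
$$
w_i \in \{0,1\} \ \text{ for } i < j, \qquad w_i \in \{0,1,2,3\} \ \text{ for } i \geq j .
$$
We call $j$ the \emph{level}. Join $(w,j)$ to $(w',j+1)$ when $w_i = w'_i$ for all $i \neq j$.

The graph is connected and $6$-regular. Its edges can therefore be coloured with $11$ colours so that adjacent edges get different colours. Each colour defines an involution of $W$, which interchanges the ends of the edges of that colour and fixes the remaining points. In this way $\mathbb F_{11}$ acts transitively on $W$, and apart from loops the graph of the action is the given one.

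Set
$$
A(\beta) = \log \frac{2 + e^{\beta} + e^{-\beta}}{4}, \qquad I(x) = xA'(x) - A(x).
$$
The function $A$ is even, non-negative and strictly convex, and $A'(x) = \tanh(x/2)$. The function $I$ is even and increases on $[0,\infty[$ from $0$ to $\log 4$. Both $A'$ and $I$ extend continuously to $[-\infty,\infty]$. Choose $x_0 > 0$ with $I(x_0) > \log 2$, and set
$$
J = \left\{x \in [-\infty,\infty] : \ |x| \geq x_0\right\}.
$$

\begin{prop}\label{large}
There is a family of Lipschitz functions $f_K$ on $W$, indexed by the closed sets $K \subseteq J \cap \R$ and separable for the Lipschitz seminorm, such that $\beta f_K$ is balanced when $\beta \in K$ and expanding when $\beta \notin K$.
\end{prop}

\begin{proof}
Let $d_K : J \to [0,1]$ be continuous with zero set $K \cup \{\pm\infty\}$. For $x \in J$ set
$$
\lambda(x) = \frac{\log 2}{I(x)} \in \left[\tfrac12,1\right[, \qquad \theta_K(x) = \left(1 - d_K(x)\right)\lambda(x)A'(x),
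$$
and
$$
\psi_x(\beta) = \log 2 + \lambda(x)A(\beta) - \theta_K(x)\beta .
$$
If $\beta = 0$, or if $\beta$ and $x$ have opposite signs, then $\psi_x(\beta) \geq \log 2$. If they have the same sign, write
$$
\psi_x(\beta) = \lambda(x)\big(A(\beta) + I(x) - A'(x)\beta\big) + d_K(x)\lambda(x)A'(x)\beta .
$$
The first bracket is the height of $A$ above its tangent at $x$, or above its asymptote when $x = \pm\infty$. It is non-negative and vanishes only when $\beta = x$. The second term is non-negative and vanishes only when $d_K(x) = 0$. Hence
\begin{equation}\label{sign2}
\beta \in K \ \Rightarrow \ \psi_{\beta}(\beta) = 0, \qquad \beta \notin K \ \Rightarrow \ \min_{x \in J}\psi_x(\beta) > 0 .
\end{equation}

Apply Lemma \ref{seq} to $J$, with $\lambda_i \in \{0,1\}$, and set $\Theta_K = P_{\theta_K}$. Let $\chi(0) = \chi(1) = 0$, $\chi(2) = 1$ and $\chi(3) = -1$, and define
$$
f_K(w,j) = \sum_{i \geq j} \lambda_i\chi(w_i) + \Theta_K(j).
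$$
These functions are Lipschitz and form a separable family.

For integers $j_0 < j_1$, a \emph{block} over $[j_0,j_1]$ is the set of all $(w,j) \in W$ with $j_0 \leq j \leq j_1$ for which the entries $w_i$ with $i < j_0$ or $i \geq j_1$ have given values. A block has diameter at most $3(j_1 - j_0)$. The sum of $e^{\beta f_K}$ over the points of level $j$ in a block is a constant, depending on the block, times
$$
2^{j - j_0}\, e^{\beta\Theta_K(j)} \prod_{j \leq i < j_1} 4e^{\lambda_iA(\beta)} .
$$
As a function of $j$ it is therefore proportional to $e^{E(j)}$, where
$$
E(j) = -j\log 2 - A(\beta)P_{\lambda}(j) + \beta\Theta_K(j).
$$

Let $\beta \notin K$. By (\ref{sign2}) and a) in Lemma \ref{seq} there is an $n$ such that $E(j-n) - E(j) \geq 1$ for all $j$. A point of level $j$ belongs to exactly one block over $[j-n,j]$. Let it jump to the points of level $j-n$ in that block, with probabilities proportional to $e^{\beta f_K}$. A point of level $j-n$ also belongs to exactly one such block, so (\ref{exp}) holds for $\beta f_K$ with $c = e^{-1}$.

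Let $\beta \in K$ and $\delta > 0$. By (\ref{sign2}) and b) in Lemma \ref{seq}, for large $n$ the set of integers $s$ with
$$
|E(j) - E(s)| \leq \delta n \qquad \text{when } |j - s| \leq n
$$
has bounded gaps. So every point of $W$ is within bounded distance of a block over $[s-n,s+n]$ for such an $s$. Let $\varphi_l$ be the characteristic function of the points in this block whose level $j$ satisfies $|j - s| \leq l$. Then $\varphi_l^+ \leq \varphi_{l+1}$ for $l < n$, and
$$
\sum \varphi_ne^{\beta f_K} \leq (2n+1)e^{\delta n}\sum \varphi_0e^{\beta f_K} .
$$
For large $n$ this is (\ref{chain}) with $2\delta$ in place of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{intro2}}

Since $\Gamma$ is large, a subgroup $\Gamma_0$ of finite index maps onto $\mathbb F_{11}$, and hence also onto the group $\Lambda \subseteq \mathbb Q \rtimes \mathbb Q^{\times}$ generated by $(1,1)$ and $(0,2)$. This group is not virtually nilpotent. The first action is obtained from Propositions \ref{solv} and \ref{model} and Lemma \ref{red}.

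In the same way, Propositions \ref{large} and \ref{model} and Lemma \ref{red} give a free minimal action on the Cantor set for which every closed subset of $J \cap \R$ is a KMS spectrum. If $K$ is closed and $0 \notin K$, then $sK \subseteq J$ for some $s > 0$. Choose $\Omega$ with $K(\Omega) = sK$. Then $K(s\Omega) = K$. \qed

\section{Groups with property (T)}

\subsection{Proof of Theorem \ref{intro3}}

By property (T) there are a finite set $S \subseteq \Gamma$ and a number $\kappa > 0$ such that a unitary representation has a non-zero invariant vector as soon as some unit vector is moved by less than $\kappa$ by every element of $S$; see \cite{BHV}. Choose $\epsilon > 0$ such that
$$
\left| e^{\beta\Omega(s^{-1},x)/2} - 1 \right| \leq \frac{\kappa}{2} \qquad \text{when } |\beta| < \epsilon, \ s \in S, \ x \in X .
$$
Let $|\beta| < \epsilon$, and let $m$ be a $\beta$-conformal probability measure. The formula
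$$
(U_g\xi)(x) = e^{\beta\Omega(g^{-1},x)/2}\,\xi(g^{-1}x)
$$
defines the Koopman representation on $L^2(m)$, and $\|U_s1 - 1\| < \kappa$ for $s \in S$. Let $\xi \neq 0$ be an invariant vector and set $h = |\xi|^2$. Then $h(gx)e^{\beta\Omega(g,x)} = h(x)$ almost everywhere.

For $0 \leq r < 1$ the measure $h^{1-r}m$ is non-zero, and it is finite by H\"older's inequality. For $F \in C(X)$,
\begin{align*}
\int F(gx)e^{r\beta\Omega(g,x)}h(x)^{1-r} \, dm(x) &= \int F(gx)h(gx)^{1-r}e^{\beta\Omega(g,x)} \, dm(x) \\
&= \int Fh^{1-r} \, dm .
\end{align*}
Thus $h^{1-r}m$ is $r\beta$-conformal. This shows that $K(\Omega)$ contains the whole interval between $0$ and $\beta$ whenever $\beta \in K(\Omega)$ and $|\beta| < \epsilon$. \qed

\end{document}
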